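\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Score}{\mathsf{Score}}
\newcommand{\THRESH}{{\cal THRESH}}
\newcommand{\pmo}{\{-1,1\}}

\begin{document}

\title{No finite number of Gaussians suffices\\ for optimal rounding of MAX CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raghavendra showed that the approximability threshold of every MAX CSP can be approached to within $\eps$ by projecting a solution of the basic SDP on $N(\eps)$ random Gaussian vectors. For MAX CUT and MAX 2-SAT one Gaussian achieves the threshold exactly, and Brakensiek, Huang and Zwick expressed the hope that Raghavendra's theorem can be improved for MAX CSPs in general. We show that the number of Gaussians cannot be bounded, even for a single fixed problem. For every $\gamma>0$ we construct a Boolean MAX CSP, with three rational payoff functions, whose threshold is exactly $2/3$ and on which every rounding scheme with $N$ Gaussians loses $\Omega(N^{-1-\gamma})$. A loss of $O(1/N)$ is achievable on these problems, so the bound is nearly tight. The proof is entirely analytic and rests on the Cram\'er--Rao inequality.

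We also obtain the same lower bound for a MAX CSP defined by ordinary $0/1$ predicates over a finite domain, with threshold exactly $1/4$. Neither lower bound uses a complexity assumption.
\end{abstract}

\section{Introduction}

Since the work of Goemans and Williamson \cite{GW95}, the best approximation algorithms for constraint satisfaction problems (CSPs) have had two stages. The first solves a semidefinite program (SDP), which gives a unit vector $\bv_i$ for each variable and a reference vector $\bv_0$. The second draws Gaussian vectors $\br_1,\ldots,\br_N$ and sets $x_i$ according to the numbers $\bv_i\cdot\bv_0,\ \bv_i\cdot\br_1,\ldots,\bv_i\cdot\br_N$.

Raghavendra \cite{R08} proved that this recipe is universal. For every MAX CSP $\Gamma$, the best ratio $\alpha_N(\Gamma)$ obtainable with $N$ Gaussians tends to the integrality ratio $\alpha(\Gamma)$ of the basic SDP. Under Khot's Unique Games Conjecture (UGC) \cite{Khot02}, beating $\alpha(\Gamma)$ is NP-hard. Raghavendra and Steurer \cite{RS09} showed that $\mathrm{poly}(1/\eps)$ Gaussians are enough for an error of $\eps$.

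For the classical Boolean problems whose thresholds are known, the limit is unnecessary. One Gaussian is optimal for MAX CUT \cite{GW95,KKMO07}, and for its whole approximation curve \cite{OW08}. The same holds for MAX NAE-$\{3\}$-SAT \cite{BHPZ21}. Brakensiek, Huang and Zwick \cite{BHZ24}, completing work of Lewin, Livnat and Zwick \cite{LLZ02} and Austrin \cite{Austrin07}, proved it for MAX 2-SAT and all its restrictions. Austrin's positivity conjecture \cite{Austrin10} would extend it to every Boolean 2-CSP.

In \cite{BHZ24} these one-Gaussian algorithms are contrasted with the $N(\eps)$ Gaussians of Raghavendra's theorem, and the hope is expressed that the theorem can be improved for MAX CSPs in general. The most direct improvement would be that every MAX CSP has an optimal rounding scheme with some finite number of Gaussians. It is remarked in \cite{BHPZ22} that an unbounded number may be needed. To our knowledge, no problem with this behavior was known.

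\subsection{Our results}

Our main result gives such problems. (See Section~\ref{sec:prelim} for the definitions and Table~\ref{T-summary} for a summary.)

\begin{theorem}\label{thm:main}
For every odd $n\ge3$ there are a set $\Gamma_n$ of three Boolean payoff functions, of arity at most $83$, and constants $c,C>0$ with the following properties.
\begin{enumerate}
\item $\alpha(\Gamma_n)=2/3$, and a randomized polynomial-time algorithm achieves this ratio.
\item For every $N\ge1$,
\[
\frac23-\frac{C}{N}\;\le\;\alpha_N(\Gamma_n)\;\le\;\frac23-\frac{c}{N^{1+1/(n-2)}}\;.
\]
\end{enumerate}
\end{theorem}

Thus no finite number of Gaussians is optimal for $\Gamma_n$. To come within $\eps$ of the threshold, $\Omega(\eps^{-1+1/(n-1)})$ Gaussians are necessary and $O(1/\eps)$ are sufficient.

The payoffs of $\Gamma_n$ are nonnegative rationals, which both Raghavendra's theorem and Austrin's conjecture allow. At the price of a larger domain they can be replaced by predicates.

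\begin{theorem}\label{thm:pred}
For every odd $n\ge3$ there are a finite set $\Pi_n$ of $0/1$ predicates over a finite domain, of arity at most $84$, and a constant $c>0$, such that $\alpha(\Pi_n)=1/4$ and, for every $N\ge1$,
\[
\alpha_N(\Pi_n)\;\le\;\frac14-\frac{c}{N^{1+1/(n-2)}}\;.
\]
\end{theorem}

\begin{table}[t]
\begin{center}
\begin{tabular}{lcc}
Problem & Threshold & Gaussians needed for ratio $\alpha-\eps$\\
\hline
MAX CUT \cite{GW95,KKMO07} & $\approx0.8786$ & $1$\\
MAX 2-SAT \cite{LLZ02,Austrin07,BHZ24} & $\approx0.9402$ & $1$\\
MAX NAE-$\{3\}$-SAT \cite{BHPZ21} & $\approx0.9089$ & $1$\\
MAX 2-AND \cite{Austrin10,BHPZ22} & $\approx0.874$ & $1$ (conjectured)\\
\hline
MAX CSP$(\Gamma_n)$ & $2/3$ & $\Omega(\eps^{-1+1/(n-1)})$ and $O(\eps^{-1})$\\
MAX CSP$(\Pi_n)$ & $1/4$ & $\Omega(\eps^{-1+1/(n-1)})$\\
\hline
\end{tabular}
\end{center}
\caption{The number of Gaussians needed for near-optimal rounding.}\label{T-summary}
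\end{table}

\subsection{Significance of the results}

The theorems show that the polynomial dependence of $N$ on $1/\eps$ in \cite{RS09} is inherent. The optimality of one Gaussian for MAX 2-SAT is therefore a property of that problem, and no analogue holds for Boolean CSPs in general, whatever constant replaces one.

The lower bounds apply to arbitrary distributions over arbitrary measurable rounding functions. They hold on instances in which every constraint can attain its maximum payoff, with an optimal SDP solution, and even if the rounding function is chosen for the instance.

We also state what is not proved. Austrin's conjecture remains open, as our constraints have large arity. We do not have an example that is Boolean and $0/1$-valued at the same time. Finally, the lower bounds concern schemes that project the SDP vectors themselves, as Raghavendra's do. Our optimal algorithm avoids them by first passing to the tensor powers $\bv_i^{\otimes n}$.

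\subsection{Techniques}

Consider two variables whose vectors have inner product $\sigma$, and let $F(\sigma)$ be the correlation of their rounded values. With $N$ Gaussians the scheme sees, in effect, $N$ samples from a bivariate normal distribution. If $F$ depends on $\sigma$ at all, the product of the two rounded values carries information about $\sigma$. The Cram\'er--Rao inequality then forces this product to have weight $\Omega(1/N)$ on Hermite polynomials of degree two. Consequently, two such products taken at $\delta$-correlated pairs of vectors have covariance $\Omega(\delta^2/N)$.

For hyperplane rounding of the tensor powers $\bv_i^{\otimes n}$, this covariance is only $O(\delta^{2n})$. We design three constraints that turn the difference into a loss. The first forces $F(1/3)>0$. The second forces $F(\delta)$ to vanish to high order at $0$. The third penalizes the covariance and pays back a multiple of $F(\delta)^2$. The refund is enough for tensor rounding, but for small $\delta$ it cannot cover $\delta^2/N$.

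Since the loss tends to zero with $N$, the threshold must be known exactly. Tensor rounding must therefore succeed on every configuration, and not only on the hard ones. We ensure this with parity gadgets, which reward every correlation that could otherwise hurt the algorithm.

\subsection{Comparison to earlier work on the dimension of rounding}

Khot, Tulsiani and Worah \cite{KTW14} showed that, for a Boolean predicate of arity $k$, $k+1$ Gaussians suffice to move away from the value of a random assignment whenever the SDP allows this at all. Theorem~\ref{thm:main} shows that no bound of this kind holds for attaining the threshold of a Boolean CSP.

For Grothendieck's problem, Braverman, Makarychev, Makarychev and Naor \cite{BMMN13} used two Gaussians to beat Krivine's hyperplane scheme \cite{Krivine79}. Naor and Regev \cite{NR14} showed that Krivine schemes with $N$ Gaussians are within $O(1/N)$ of optimal. These schemes preprocess the vectors, so they form a different model. Our use of tensor powers comes from \cite{Krivine79}, and the normalized projections in our $O(1/N)$ bound are as in \cite{NR14}.

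Brakensiek, Huang, Potechin and Zwick \cite{BHPZ21} analyzed rounding schemes through their second and fourth moments, and proved a dimension-free inequality of the form $F_4\ge F_2^2$. Lemma~\ref{lem:CR} below is an inequality of this type with an extra term of order $1/N$.

\subsection{Other Related Work}

Parity constraints that no rounding can exploit go back to H{\aa}stad \cite{H01} and to Austrin and Mossel \cite{AM09}. Our integrality gaps are perfect in the sense of Potechin \cite{Potechin18}. Huang and Potechin \cite{HP19} gave evidence that some predicates require pairwise biases in the rounding. Concrete thresholds remain hard to find: MAX SAT was only recently shown to have no $7/8$-approximation under UGC \cite{BHPZ26}. A proof of UGC has been announced in \cite{OpenAI26}. We use UGC only to interpret $\alpha(\Gamma)$ as a hardness threshold.

\subsection*{Organization}

Section~\ref{sec:prelim} defines the SDP and the rounding schemes. Section~\ref{sec:tests} constructs three tests and shows that tensor rounding passes them. Section~\ref{sec:fail} shows that no function of $N$ Gaussians does. Sections~\ref{sec:boolean} and~\ref{sec:pred} deduce Theorems~\ref{thm:main} and~\ref{thm:pred}. Section~\ref{sec:concl} lists open problems.

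\section{Preliminaries}\label{sec:prelim}

\subsection{MAX CSPs and the basic SDP}

A \emph{Boolean payoff} of arity $k$ is a function $P:\pmo^k\to\mathbb{Q}_{\ge0}$.

\begin{definition}[MAX CSP$(\Gamma)$]
Let $\Gamma$ be a finite set of Boolean payoffs. An instance is a list of constraints $C$ with nonnegative weights $w_C$ that sum to $1$. Each constraint has the form $P(s_1x_{i_1},\ldots,s_kx_{i_k})$, with $P\in\Gamma$, distinct indices $i_1,\ldots,i_k$, and signs $s\in\pmo^k$. The goal is to maximize the weighted sum of the payoffs.
\end{definition}

The \emph{basic SDP} has unit vectors $\bv_0,\bv_1,\bv_2,\ldots$ and, for each constraint $C$, a distribution $\nu_C$ on $\pmo^k$ for the values of its literals. It requires
\[
\E_{z\sim\nu_C}[z_a]=s_a\,\bv_0\cdot\bv_{i_a}\;,\qquad
\E_{z\sim\nu_C}[z_az_b]=s_as_b\,\bv_{i_a}\cdot\bv_{i_b}\;,
\]
and maximizes $\sum_C w_C\,\E_{\nu_C}[P]$. For a distribution $\nu$ we write $\rho_{ab}(\nu)=\E_\nu[z_az_b]$, and we call $\nu$ \emph{unbiased} if $\E_\nu[z_a]=0$ for all $a$. The \emph{integrality ratio} $\alpha(\Gamma)$ is the infimum, over instances, of the optimum divided by the SDP optimum. As usual, we ignore the arbitrarily small error made in solving the SDP.

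\begin{theorem}[\cite{R08}]\label{thm:Rag}
For every $\eps>0$, MAX CSP$(\Gamma)$ can be approximated in polynomial time within $\alpha(\Gamma)-\eps$. Under UGC, it is NP-hard to approximate it within $\alpha(\Gamma)+\eps$.
\end{theorem}

\subsection{Rounding schemes with $N$ Gaussians}

\begin{definition}
An \emph{$N$-Gaussian scheme} is a distribution over measurable functions $\psi:[-1,1]\times\RR^N\times\RR^N\to[-1,1]$. Given an SDP solution, it draws $\psi$ and independent standard Gaussian vectors $\br_1,\ldots,\br_N$, and computes $\gamma_i=(\bv_i\cdot\br_1,\ldots,\bv_i\cdot\br_N)$ for $i\ge0$. It then assigns the variables independently, giving $x_i$ the mean $\psi(\bv_0\cdot\bv_i,\gamma_i,\gamma_0)$.

The \emph{ratio} of the scheme is the infimum, over instances and feasible SDP solutions of positive value, of the expected value of its output divided by the value of the solution. We let $\alpha_N(\Gamma)$ be the supremum of this ratio over all $N$-Gaussian schemes.
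\end{definition}

Hyperplane rounding, RPR$^2$ \cite{FL06} and the $\THRESH$ family of \cite{LLZ02} are $1$-Gaussian schemes.

\subsection{Functions of normal random variables}

We use the following standard fact (see \cite[Chapter 11]{OD14}). Let $h$ be a square-integrable function of a standard Gaussian vector, and let $h_k$ be its Hermite component of degree $k$. If $g,g'$ are $\rho$-correlated standard Gaussian vectors, then
\begin{equation}\label{eq:hermite}
\E[h(g)h(g')]=\sum_{k\ge0}\rho^k\|h_k\|_2^2\;.
\end{equation}
For an odd measurable function $f:\RR^N\to[-1,1]$, let $F_f(\rho)=\E[f(g)f(g')]$. By \eqref{eq:hermite}, $F_f$ is an odd power series whose coefficients are nonnegative and sum to at most $1$. In particular,
\begin{equation}\label{eq:F}
F_f\text{ is nondecreasing},\quad 0\le F_f(1)\le1\;,\quad F_f'(\tfrac13)\ge3F_f(\tfrac13)\ge0\;.
\end{equation}

Next, let $G_1,\ldots,G_4$ be jointly Gaussian standard normal variables with correlations $C_{ij}\in[-\frac14,\frac14]$. Every such choice of correlations gives a positive definite matrix, by diagonal dominance. Hence
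\[
m(C)=\E[\sgn(G_1)\sgn(G_2)\sgn(G_3)\sgn(G_4)]
\]
is a smooth function on a neighborhood of the cube $[-\frac14,\frac14]^6$. Recall that $\E[\sgn(G_i)\sgn(G_j)]=\frac2\pi\arcsin C_{ij}$.

\begin{lemma}\label{lem:four}
There are an integer $K\ge1$ and a number $\lambda\in(0,\frac14]$ such that the following hold whenever all $|C_{ij}|\le\lambda$.
\begin{enumerate}
\item[(a)] $\left|m(C)-\frac4{\pi^2}\arcsin C_{12}\arcsin C_{34}\right|\le K\,(C_{13}^2+C_{14}^2+C_{23}^2+C_{24}^2)$.
\item[(b)] If $C_{12}=C_{34}$, $C_{13}=C_{24}$ and $C_{14}=C_{23}$, then $m(C)\ge\frac14C_{12}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating $G_3$ and $G_4$ preserves the product of the signs. It negates the vector $(C_{13},C_{14},C_{23},C_{24})$ and fixes $C_{12}$ and $C_{34}$. So $m$ is an even function of that vector. When the vector is zero, $m(C)=\frac4{\pi^2}\arcsin C_{12}\arcsin C_{34}$ by independence. Taylor's theorem on the cube gives (a).

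Negating a single $G_i$ negates $m$. So in each monomial of the Taylor expansion of $m$ at $0$, each of the four indices occurs an odd number of times. The only such monomials of degree at most two are the three perfect matchings, and their coefficients are determined by the independent case above. Thus
\[
m(C)=\tfrac4{\pi^2}(C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23})+O\bigl(\max_{i<j}|C_{ij}|^3\bigr)\;.
\]
In case (b) the parenthesis equals $C_{12}^2+C_{13}^2+C_{14}^2$. As $4/\pi^2>1/4$, the claim follows for small enough $\lambda$.
\end{proof}

We fix $K$, $\lambda$ and an odd integer $n\ge3$ for the rest of the paper. Constants may depend on $n$, but never on $N$.

\section{Three tests and the tensor rounding}\label{sec:tests}

It is convenient to specify separately where the SDP distribution must be supported and what the rounded assignment is paid. Sections~\ref{sec:boolean} and~\ref{sec:pred} combine the two into a single payoff.

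\begin{definition}[Test]
A \emph{test} on $k$ variables is a pair $(A,W)$. Here $A\subseteq\pmo^k$ is nonempty and satisfies $A=-A$, and $W$ is a multilinear polynomial with rational coefficients whose monomials have degree $0$, $2$ or $4$.
\end{definition}

\subsection{The Rounding Scheme}

Given unit vectors $\bv_i$, \emph{tensor rounding} samples a centered Gaussian vector $(G_i)$ with
\[
\E[G_i^2]=1\;,\qquad \E[G_iG_j]=\lambda(\bv_i\cdot\bv_j)^n\quad(i\ne j)\;,
\]
and outputs $X_i=\sgn(G_i)$. Explicitly,
\begin{equation}\label{eq:tensor}
G_i=\sqrt\lambda\,\langle R,\bv_i^{\otimes n}\rangle+\sqrt{1-\lambda}\,\xi_i\;,
\end{equation}
where $R$ is a standard Gaussian tensor and the $\xi_i$ are independent standard normal variables. This takes polynomial time. Since $n$ is odd, negating $X_i$ has the same effect on the output distribution as negating $\bv_i$. So we may analyze literals as if they were variables.

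Two outputs whose vectors have inner product $\rho$ have correlation
\[
F^*(\rho)=\tfrac2\pi\arcsin(\lambda\rho^n)\;.
\]
This function is odd and increasing. By the convexity of $\arcsin$ on $[0,1]$,
\begin{equation}\label{eq:flat}
F^*(\rho/3)\le3^{-n}F^*(\rho)\qquad(0\le\rho\le1)\;.
\end{equation}

For a test $(A,W)$, write $\E[W(X)]=\Psi_W(\rho)$, where $\rho=(\rho_{ij})_{i<j}$ lists the inner products. The function $\Psi_W$ is a linear combination of a constant, values of $F^*$, and values of $m$ at the correlations $\lambda\rho_{ij}^n$. It is therefore defined and smooth on the whole cube $[-1,1]^{\binom k2}$.

\begin{definition}
Tensor rounding \emph{passes} the test $(A,W)$ if $\Psi_W(\rho(\nu))\ge0$ for every distribution $\nu$ supported on $A$.
\end{definition}

\begin{proposition}\label{prop:lip}
If tensor rounding passes $(A,W)$, then there is a constant $L$ such that every distribution $\nu$ on $\pmo^k$ satisfies
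\[
\Psi_W(\rho(\nu))\ge-L\,(1-\nu(A))\;.
\]
\end{proposition}

\begin{proof}
Move the mass that $\nu$ places outside $A$ to a point of $A$. This changes each $\rho_{ij}$ by at most $2(1-\nu(A))$, and $\Psi_W$ is Lipschitz.
\end{proof}

\subsection{Quadratic tests}

Let $Y\subseteq\pmo^p$ be nonempty, and let $q(y)=\sum_{j<l}q_{jl}\,y_jy_l$ have rational coefficients. We define a test $T(Y,q)$.

Its \emph{main variables} are $p$ pairs $(a_j,b_j)$, and we write $y_j=a_jb_j$. For each $j<l$ with $q_{jl}\ne0$ there are four \emph{cross pairs} $e=\{u,u'\}$, with $u\in\{a_j,b_j\}$ and $u'\in\{a_l,b_l\}$. For such a pair we set $q_e=|q_{jl}|$, add two new variables $t_e,t'_e$, and define the \emph{parity gadget}
\[
\chi_e=u\,u'\,t_e\,t'_e\;.
\]
The test is given by
\[
A=\{\,y\in Y\text{ and }\chi_e=1\text{ for all }e\,\}\;,\qquad W=q(y)+4K\sum_eq_e\chi_e\;.
\]

\begin{lemma}\label{lem:quad}
Suppose that $q(F^*(\eta_1),\ldots,F^*(\eta_p))\ge0$ for every $\eta$ in the convex hull of $Y$. Then tensor rounding passes $T(Y,q)$.
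\end{lemma}

\begin{proof}
Let $\nu$ be supported on $A$, and put $\eta_j=\E_\nu[y_j]$. Then $\eta$ lies in the convex hull of $Y$. For a cross pair $e=\{u,u'\}$, let $C_e=\lambda\,(\E_\nu[uu'])^n$. By Lemma~\ref{lem:four}(a), the expectation of $q(y)$ under tensor rounding is at least
\[
q(F^*(\eta_1),\ldots,F^*(\eta_p))-K\sum_eq_eC_e^2\;.
\]
On $A$ we have $uu'=t_et'_e$, $ut_e=u't'_e$ and $ut'_e=u't_e$. So Lemma~\ref{lem:four}(b) applies to the four variables of $\chi_e$, and its expectation is at least $C_e^2/4$. The gadgets thus contribute at least $K\sum_eq_eC_e^2$.
\end{proof}

\subsection{The three tests}

Fix a rational $\kappa$ with $0<\kappa\le F^*(\frac13)$, and let $\theta=2\cdot9^{-n}$.

\begin{enumerate}
\item The \emph{triangle test} $T_1$ has three variables. The set $A$ consists of the six non-constant assignments, and
\[
W=-x_1x_2-x_1x_3-x_2x_3-\kappa\;.
\]
\item The \emph{flatness test} $T_2=T(Y,q)$ has eight pairs, with products $y_0,\ldots,y_3$ and $y'_0,\ldots,y'_3$. The set $Y$ is defined by $y_0=y_1+y_2+y_3$ and $y'_j=y_j$ for all $j$, and
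\[
q=\theta\,y_0y'_0+2(y_1-y_2)(y'_1-y'_2)+2(y_1-y_3)(y'_1-y'_3)-y_1y'_1\;.
\]
\item The \emph{covariance test} $T_3=T(Y,q)$ has four pairs. The set $Y$ is defined by $y_3=y_1$ and $y_4=y_2$, and
\[
q=y_3y_4-y_1y_2\;.
\]
\end{enumerate}

The polynomial $q$ of $T_2$ has $8$ monomials, so $T_2$ has $16+2\cdot32=80$ variables. The other two tests are smaller.

\begin{proposition}\label{prop:pass}
Tensor rounding passes $T_1$, $T_2$ and $T_3$.
\end{proposition}

\begin{proof}
For $T_1$, let $s_1\ge s_2\ge s_3$ be the three numbers $-\rho_{ij}(\nu)$. They sum to $1$, so $s_1\ge\frac13$ and $s_2+s_3=1-s_1\ge0$. As $F^*$ is odd and increasing,
\[
F^*(s_1)+F^*(s_2)+F^*(s_3)\ge F^*(\tfrac13)\ge\kappa\;.
\]

For $T_2$ we check the hypothesis of Lemma~\ref{lem:quad}. We have $\eta'_j=\eta_j$ and $\eta_0=\eta_1+\eta_2+\eta_3$. Replacing $\eta$ by $-\eta$ if necessary, assume that $\eta_0\ge0$. Put $f_j=F^*(\eta_j)$ and $d=\max(|f_1-f_2|,|f_1-f_3|)$. One of $\eta_1,\eta_2,\eta_3$ is at most $\eta_0/3$, so \eqref{eq:flat} gives $f_1\le3^{-n}f_0+d$. One of them is nonnegative, so $f_1\ge-d$. Hence
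\[
f_1^2\le2\cdot9^{-n}f_0^2+2d^2\le\theta f_0^2+2(f_1-f_2)^2+2(f_1-f_3)^2\;,
\]
which is the required inequality.

For $T_3$ we have $\eta_3=\eta_1$ and $\eta_4=\eta_2$, so the hypothesis of Lemma~\ref{lem:quad} holds with equality.
\end{proof}

From now on, $L$ is a constant for which Proposition~\ref{prop:lip} holds for all three tests.

\begin{proposition}\label{prop:pairwise}
The set $A$ of $T_3$ supports an unbiased, pairwise independent distribution. The polynomial $W$ of $T_3$ has mean zero under the uniform distribution.
\end{proposition}

\begin{proof}
Choose $y_1,y_2,a_1,\ldots,a_4$ and all $t_e$ independently and uniformly. The definition of $A$ determines the remaining variables. Every variable is then a different nonempty product of the independent bits. The second claim holds because $W$ has no constant term.
\end{proof}

\section{No function of $N$ Gaussians passes the tests}\label{sec:fail}

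Let $T=(A,W)$ be a test, let $\nu$ be an unbiased distribution on $A$, and let $f:\RR^N\to[-1,1]$ be odd and measurable. Let $g_1,\ldots,g_k\in\RR^N$ be jointly Gaussian standard vectors with $\E[g_ig_j^{\mathsf T}]=\rho_{ij}(\nu)I_N$. Define
\[
\Score_f(T,\nu)=\E\bigl[W(f(g_1),\ldots,f(g_k))\bigr]\;.
\]
In this section we prove the following theorem.

\begin{theorem}\label{thm:fail}
There is a constant $c_0>0$ such that for every $N\ge1$ there is a finitely supported distribution $\mu_N$ over pairs $(T,\nu)$, with $T\in\{T_1,T_2,T_3\}$ and $\nu$ an unbiased distribution on the set $A$ of $T$, for which
\[
\E_{(T,\nu)\sim\mu_N}\bigl[\Score_f(T,\nu)\bigr]\le-c_0\,N^{-1-1/(n-2)}
\]
for every odd measurable $f:\RR^N\to[-1,1]$.
\end{theorem}

Fix $f$ and write $F=F_f$. The distributions that we construct do not depend on $f$. The proof has three steps.

\begin{enumerate}
\item The triangle test penalizes $f$ unless $F(\frac13)$ is bounded away from $0$.
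\item The flatness test penalizes $f$ unless $F(\delta)^2\le\delta^{2n-2}$ when $\delta$ is a power of $\frac13$.
\item The covariance test penalizes $f$ unless $F(\delta)^2$ is at least of order $\delta^2F(\frac13)^2/N$.
\end{enumerate}

For a quadratic test it is enough to specify an unbiased distribution of the main variables with $y\in Y$. We always complete it by choosing each $t_e$ independently and uniformly and setting $t'_e=t_euu'$, where $e=\{u,u'\}$. Then $t_e$ and $t'_e$ are unbiased and uncorrelated with $u$ and $u'$, and $\E[t_et'_e]=\E[uu']$. The Gaussian vectors of $(u,u')$ are therefore independent of those of $(t_e,t'_e)$. Thus
\begin{equation}\label{eq:gadget}
\text{the monomial }\chi_e\text{ has score }F(\E[uu'])^2\;.
\end{equation}

\subsection{Step 1}

Let $\nu^{\triangle}$ be uniform on the set $A$ of $T_1$. It is unbiased and all its correlations are $-\frac13$. Hence
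\begin{equation}\label{eq:step1}
D_0:=\Score_f(T_1,\nu^{\triangle})=3F(\tfrac13)-\kappa\;.
\end{equation}

\subsection{Step 2}

For an integer $j\ge1$ we define a distribution $\nu_j$ for $T_2$. Choose $y_0\in\pmo$ with mean $3^{1-j}$. Set a uniformly random one of $y_1,y_2,y_3$ to $-y_0$ and the other two to $y_0$. Each of the three then has mean $3^{-j}$, and their sum is $y_0$. Let $y'=y$. In each of the eight pairs, choose the first variable independently and uniformly, and let the second be determined by the product.

This distribution is unbiased, and variables from different pairs are uncorrelated. By \eqref{eq:gadget} the gadgets have score $0$. The Gaussian vectors of different pairs are independent, so the two difference terms of $q$ also have score $0$. Hence
\[
D_j:=\Score_f(T_2,\nu_j)=\theta F(3^{1-j})^2-F(3^{-j})^2\;.
\]

\begin{proposition}\label{prop:step2}
For every $J\ge1$ and $\delta=3^{-J}$ we have
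\[
\sum_{j=1}^J\theta^{J-j}D_j\le\delta^{2n-2}-F(\delta)^2\;.
\]
\end{proposition}

\begin{proof}
The sum telescopes to $\theta^JF(1)^2-F(\delta)^2$. Now use $F(1)^2\le1$ and $\theta\le9^{-(n-1)}$.
\end{proof}

\subsection{Step 3}

The next lemma is the only place where $N$ enters.

\begin{lemma}\label{lem:CR}
Let $(g,g')$ be a pair of $\frac13$-correlated standard Gaussian vectors in $\RR^N$, let $(\hat g,\hat g')$ be an independent copy of this pair, and let $\delta\in[0,1]$. Put
\[
(\tilde g,\tilde g')=\delta\,(g,g')+\sqrt{1-\delta^2}\,(\hat g,\hat g')\;.
\]
Then
\[
\E\bigl[f(g)f(g')f(\tilde g)f(\tilde g')\bigr]\ge\Bigl(1+\frac{\delta^2}{N}\Bigr)F(\tfrac13)^2\;.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\frac13$. The vectors
\[
s=\frac{g+g'}{\sqrt{2(1+\sigma)}}\;,\qquad t=\frac{g-g'}{\sqrt{2(1-\sigma)}}
\]
are independent standard Gaussians. Regard $h=f(g)f(g')$ as a function of $(s,t)\in\RR^{2N}$. Its mean is $F(\sigma)$. The pair $(\tilde g,\tilde g')$ corresponds to a $\delta$-correlated copy of $(s,t)$. By \eqref{eq:hermite}, the expectation in the lemma equals
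\begin{equation}\label{eq:levels}
\sum_{k\ge0}\delta^k\|h_k\|_2^2\;\ge\;F(\sigma)^2+\delta^2\|h_2\|_2^2\;.
\end{equation}

Up to an additive constant, the logarithm of the density of $(g,g')$ is
\[
-\frac{|g+g'|^2}{4(1+\sigma)}-\frac{|g-g'|^2}{4(1-\sigma)}-\frac N2\log(1-\sigma^2)\;.
\]
Its derivative in $\sigma$, for fixed $g$ and $g'$, is
\[
S=\frac{|s|^2-N}{2(1+\sigma)}-\frac{|t|^2-N}{2(1-\sigma)}\;.
\]
This is a combination of Hermite polynomials of degree exactly two, and
\[
\E[S^2]=\frac N2\left(\frac1{(1+\sigma)^2}+\frac1{(1-\sigma)^2}\right)=\frac{45N}{32}\;.
\]
Since $f$ is bounded, we may differentiate $F(\sigma)=\E[f(g)f(g')]$ under the integral sign. This gives $F'(\sigma)=\E[hS]=\E[h_2S]$. By Cauchy--Schwarz and \eqref{eq:F},
\[
\|h_2\|_2^2\ge\frac{F'(\sigma)^2}{\E[S^2]}\ge\frac{32\cdot9}{45N}F(\sigma)^2\ge\frac{F(\sigma)^2}{N}\;.
\]
Substituting in \eqref{eq:levels} proves the lemma.
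\end{proof}

For $\delta\in[0,1]$ we define a distribution $\nu^*_\delta$ for $T_3$. Let $a_1$ be uniform, and let $b_1=a_1y_1$ for an independent bit $y_1$ of mean $\frac13$. With probability $\delta$ let $(a_2,b_2)=(a_1,b_1)$, and otherwise let $(a_2,b_2)$ be an independent copy of $(a_1,b_1)$. Finally, choose $a_3$ and $a_4$ independently and uniformly, and set $b_3=a_3y_1$ and $b_4=a_4y_2$.

\begin{proposition}\label{prop:step3}
We have
\[
D_*:=\Score_f(T_3,\nu^*_\delta)\le-\frac{\delta^2}{N}F(\tfrac13)^2+16K\,F(\delta)^2\;.
\]
\end{proposition}

\begin{proof}
The distribution is unbiased, and $\E[a_jb_j]=\frac13$ for all $j$. The only nonzero correlations between different pairs are
\[
\E[a_1a_2]=\E[b_1b_2]=\delta\;,\qquad\E[a_1b_2]=\E[b_1a_2]=\delta/3\;.
\]
So the monomial $y_3y_4$ has score $F(\frac13)^2$. The Gaussian vectors of $a_1,b_1,a_2,b_2$ are distributed as $g,g',\tilde g,\tilde g'$ in Lemma~\ref{lem:CR}. So $y_1y_2$ has score at least $(1+\delta^2/N)F(\frac13)^2$. By \eqref{eq:gadget} and \eqref{eq:F}, the gadgets contribute
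\[
4K\bigl(2F(\delta)^2+2F(\delta/3)^2\bigr)\le16K\,F(\delta)^2\;.\qedhere
\]
\end{proof}

\subsection{Wrapping-Up}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $J\ge1$ be the least integer for which $\delta=3^{-J}$ satisfies
\begin{equation}\label{eq:delta}
16K\,\delta^{2n-4}\le\frac{\kappa^2}{18N}\;.
\end{equation}
It exists because $n\ge3$. The value $3\delta$ violates \eqref{eq:delta}. For $J>1$ this follows from minimality, and for $J=1$ from $\kappa\le1\le K$. Hence $\delta^2=\Omega(N^{-1/(n-2)})$.

Put $a=\delta^2/N$. By \eqref{eq:step1} and Propositions~\ref{prop:step2} and~\ref{prop:step3},
\begin{align*}
D_*+16K\sum_{j=1}^J\theta^{J-j}D_j+\frac{2a\kappa}9D_0
&\le-aF(\tfrac13)^2+16K\delta^{2n-2}+\frac{2a\kappa}9\bigl(3F(\tfrac13)-\kappa\bigr)\\
&=-a\Bigl(F(\tfrac13)-\frac\kappa3\Bigr)^2-\frac{a\kappa^2}9+16K\delta^{2n-2}\\
&\le-\frac{\kappa^2\delta^2}{18N}\;,
\end{align*}
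where the last step uses \eqref{eq:delta}. The coefficients of $D_*,D_1,\ldots,D_J,D_0$ on the left are positive, do not depend on $f$, and sum to at most $2+32K$. Normalizing them gives $\mu_N$.
\end{proof}

\section{The Boolean problem}\label{sec:boolean}

Fix a rational $\beta>0$ such that $\beta L\le\frac14$, and such that $\beta|W(x)|\le\frac18$ for all three tests and all Boolean $x$. For each test $T=(A,W)$, add three variables $h_1,h_2,h_3$ and define
\[
P_T(x,h)=1+\beta W(x)+h_1h_2h_3\cdot\mathbf 1_A(x)\bigl(\tfrac12-\beta W(x)\bigr)\;.
\]
Let $\Gamma_n=\{P_{T_1},P_{T_2},P_{T_3}\}$. The arities are at most $83$. We have $P_T=\frac32$ when $x\in A$ and $h_1h_2h_3=1$, and $\frac14\le P_T\le\frac98$ at all other points.

If $\nu$ is an unbiased distribution on $A$, let $\bar\nu$ be its product with the uniform distribution on $\{h:h_1h_2h_3=1\}$. Then $P_T=\frac32$ on the support of $\bar\nu$. Each $h_i$ is unbiased and uncorrelated with every other variable.

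\subsection{The Rounding Scheme}

\begin{proposition}\label{prop:alg}
Tensor rounding is a $\frac23$-approximation algorithm for MAX CSP$(\Gamma_n)$.
\end{proposition}

\begin{proof}
Consider a constraint with payoff $P_T$, and let $\nu$ be the marginal on $x$ of its local distribution. Its SDP value is at most $\frac32-\frac38(1-\nu(A))$.

Both $\mathbf 1_A$ and $W$ are even, so the last term of $P_T$ is an odd function of $(x,h)$. The output of tensor rounding is symmetric under global negation, so this term has expectation $0$. By Propositions~\ref{prop:lip} and~\ref{prop:pass}, the expected payoff is
\[
1+\beta\Psi_W(\rho(\nu))\ge1-\tfrac14(1-\nu(A))\;,
\]
which is at least $\frac23$ of the SDP value.
\end{proof}

\begin{proposition}\label{prop:upper}
There is a constant $C$ such that $\alpha_N(\Gamma_n)\ge\frac23-\frac CN$ for every $N\ge1$.
\end{proposition}

\begin{proof}
Apply tensor rounding to the unit vectors $\gamma_i/|\gamma_i|\in\RR^N$. This is an $N$-Gaussian scheme: in \eqref{eq:tensor}, the tensor $R$ selects the function $\psi$, and the $\xi_i$ supply the independent choices. The expected payoff of a constraint is now $1+\beta\,\E[\Psi_W(\hat\rho)]$, where $\hat\rho_{ij}$ is the cosine of the angle between the projections of its $i$th and $j$th literals.

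Fix a pair of literals with projections $\gamma,\gamma'$, correlation $\rho$ and cosine $\hat\rho$. Let
\[
\Delta=\tfrac1N\bigl(|\gamma|^2,\ |\gamma'|^2,\ \gamma\cdot\gamma'\bigr)-(1,1,\rho)\;.
\]
Then $\E[\Delta]=0$ and $\E|\Delta|^2=O(1/N)$. We have
\[
\hat\rho=\frac{\rho+\Delta_3}{\sqrt{(1+\Delta_1)(1+\Delta_2)}}=\rho+\Delta_3-\frac\rho2(\Delta_1+\Delta_2)+O(|\Delta|^2)\;,
\]
with an absolute implied constant. For $|\Delta|\le\frac12$ this is Taylor's theorem, and otherwise it follows from $|\hat\rho-\rho|\le2$. In the same way, $|\hat\rho-\rho|=O(|\Delta|)$. Hence $\E[\hat\rho-\rho]$ and $\E[(\hat\rho-\rho)^2]$ are both $O(1/N)$.

As $\Psi_W$ is smooth on the cube, $\E[\Psi_W(\hat\rho)]=\Psi_W(\rho(\nu))+O(1/N)$. So each constraint loses $O(1/N)$ compared with Proposition~\ref{prop:alg}. Its SDP value is at least $\frac14$, and the claim follows.
\end{proof}

\subsection{Matching Hardness}

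\begin{proposition}\label{prop:gap}
We have $\alpha(\Gamma_n)=\frac23$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:alg} gives $\alpha(\Gamma_n)\ge\frac23$. For the converse, apply $P_{T_3}$ to one tuple of variables under all sign patterns, with equal weights. Every assignment has the same value, namely the uniform average of $P_{T_3}$. By Proposition~\ref{prop:pairwise}, this average is $1$.

Let $\nu$ be the distribution given by that proposition. Take $\bv_0$ and all $\bv_i$ orthonormal, and give every constraint the local distribution $\bar\nu$. This is a feasible SDP solution of value $\frac32$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound $\alpha_N(\Gamma_n)$ from above. For each $(T,\nu)$ in the support of $\mu_N$ and each sign pattern $s$, create a constraint with payoff $P_T$ and signs $s$ on fresh variables. Divide the weight $\mu_N(T,\nu)$ equally among the sign patterns.

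Give this constraint the local distribution $\bar\nu$. Choose vectors for its literals with inner products $\rho_{ij}(\bar\nu)$, orthogonal to $\bv_0$ and to the vectors of all other constraints. This SDP solution is feasible and has value $\frac32$. The optimum of the instance is also $\frac32$.

Consider any $N$-Gaussian scheme, and condition on $\psi$ and $\gamma_0$. The other projections are independent of $\gamma_0$. If the vector of a literal with sign $s_i$ has projection $g_i$, then the rounded literal has mean $s_i\,\psi(0,s_ig_i,\gamma_0)$. Expand $P_T$ as a multilinear polynomial. Averaging over $s$ then replaces this mean by $f(g_i)$, where
\[
f(g)=\tfrac12\bigl(\psi(0,g,\gamma_0)-\psi(0,-g,\gamma_0)\bigr)
\]
is odd. The projection of $h_1$ is independent of all the others, and $f$ has mean zero. So the last term of $P_T$ contributes nothing. By Theorem~\ref{thm:fail}, the conditional expected value is
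\[
1+\beta\,\E_{\mu_N}\bigl[\Score_f(T,\nu)\bigr]\le1-\beta c_0\,N^{-1-1/(n-2)}\;.
\]
Dividing by $\frac32$ completes the proof.
\end{proof}

\begin{remark}
The instance depends on $N$ but not on the scheme. The bound also survives if the algorithm tries all functions $\psi$ from a fixed finite family after seeing the projections. To see this, take many disjoint copies of the instance, with mutually orthogonal vectors. Given $\gamma_0$, the values that a fixed $\psi$ obtains on the copies are independent and bounded. By Hoeffding's inequality and a union bound, with high probability every function in the family stays below the bound plus $o(1)$.
\end{remark}

\section{Predicates over a finite domain}\label{sec:pred}

For a finite domain $D$, a constraint applies a predicate $P:D^k\to\{0,1\}$ to distinct variables. The basic SDP has a unit vector $\bv_0$ and, for each variable $x_i$, pairwise orthogonal vectors $\bv_{i,d}$, $d\in D$, that sum to $\bv_0$. Each constraint has a local distribution under which $\Pr[x_i=d,\,x_j=d']=\bv_{i,d}\cdot\bv_{j,d'}$.

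An $N$-Gaussian scheme draws a function $\psi$ that maps the numbers $\bv_{i,d}\cdot\bv_0$ and $\bv_{i,d}\cdot\br_j$, for $d\in D$ and $j\le N$, to a distribution on $D$. It then draws each $x_i$ independently from its distribution. The ratios $\alpha$ and $\alpha_N$ are defined as before, and Theorem~\ref{thm:Rag} continues to hold \cite{R08}.

Choose a positive integer $B$ such that $BW$ is integer-valued for all three tests. Then choose an integer $M\ge4$ such that $BL\le M/3$ and $B|W|\le M/2$ for all three. For each test put
\[
w(x)=M+B\,W(x)\in\{2,\ldots,2M\}\;.
\]
The domain is $D=\pmo\times\{-1,0,1\}\times\ZZ_{2M}$.

The set $\Pi_n$ contains one predicate of arity $k+4$ for each of the three tests $(A,W)$, where $k$ is the number of variables of the test, and each choice of $s\in\pmo^k$, $\tau\in\pmo$ and $t\in\ZZ_{2M}$. The predicate computes three quantities:
\begin{itemize}
\item $x\in\pmo^k$, where $x_i$ is $s_i$ times the first coordinate of the $i$th argument;
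\item $z$, the second coordinate of argument $k+1$;
\item $H\in\{0,\ldots,2M-1\}$, the sum modulo $2M$ of $t$ and the third coordinates of the last three arguments.
\end{itemize}
It accepts in the following two disjoint cases:
\[
\text{(I)}\ \ z=0,\ x\in A,\ H=0\;;\qquad\qquad\text{(II)}\ \ \tau z=1,\ H<w(x)\;.
\]

\subsection{The Rounding Scheme}

\begin{proposition}\label{prop:predalg}
There is a polynomial-time rounding that satisfies each constraint with probability at least $\frac14$ of its SDP value.
\end{proposition}

\begin{proof}
Round the three coordinates independently. For the first, apply tensor rounding to the unit vectors $\sum_{d}d_1\bv_{i,d}$, where $d_1$ is the first coordinate of $d$. For the second, output a value in $\pmo$ whose mean is half the SDP mean of that coordinate. For the third, output a uniform element of $\ZZ_{2M}$.

Consider a constraint whose local distribution falls in cases (I) and (II) with probabilities $p_1$ and $p_2$. Its SDP value is $p=p_1+p_2$. Put $r=1-p_1$.

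The SDP mean of $\tau z$ is at least $p_2-(1-p)$. So the output has $\tau z=1$ with probability at least $(1+p+p_2)/4=(2p+r)/4$. The local distribution has $x\in A$ with probability at least $p_1$. By Propositions~\ref{prop:lip} and~\ref{prop:pass}, the output has $\E[w(x)]\ge M(1-r/3)$. The output $H$ is uniform. Hence the constraint is satisfied with probability at least
\[
\frac{2p+r}4\cdot\frac{1-r/3}2=\frac p4+\frac r8\Bigl(1-\frac{2p+r}3\Bigr)\ge\frac p4\;.\qedhere
\]
\end{proof}

\subsection{Matching Hardness and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Given an unbiased distribution $\nu$ on $A$ and parameters $(s,\tau,t)$, define a local distribution as follows. Draw $x\sim\nu$, and give the $i$th argument the value $(s_ix_i,0,0)$. Give argument $k+1$ the value $(1,0,0)$. Independently, give the last three arguments the values $(1,0,h_j)$, with $(h_1,h_2,h_3)$ uniform subject to $H=0$. Case (I) then always holds. The $h_j$ are uniform and pairwise independent, so the inner products of the SDP vectors do not depend on $\tau$ or $t$.

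Take first the test $T_3$ and the distribution of Proposition~\ref{prop:pairwise}. In this case the inner products do not depend on $s$ either. So the instance that applies all the predicates of $T_3$ to one tuple of variables, with equal weights, has SDP value $1$. Fix any assignment. For uniformly random $(s,\tau,t)$, the quantities $x$, $\tau$ and $H$ are independent and uniform. If $z=0$, the value of the assignment is at most $1/(2M)\le\frac14$. Otherwise it is $\frac12\cdot\frac M{2M}=\frac14$. With Proposition~\ref{prop:predalg}, this gives $\alpha(\Pi_n)=\frac14$.

Next, for each $(T,\nu)$ in the support of $\mu_N$ and each $(s,\tau,t)$, create a constraint on fresh variables with the local distribution above. Divide the weight $\mu_N(T,\nu)$ equally among these constraints. Choose the vectors so that different constraints are orthogonal apart from their components along $\bv_0$. The instance is satisfiable, and this SDP solution has value $1$.

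Condition on $\psi$ and on the projection $\gamma_0$ of $\bv_0$. Each of the first $k$ arguments has only two nonzero vectors, of the form $\frac12(\bv_0\pm\bv_i)$ with $\bv_i\perp\bv_0$. So the mean of its rounded first coordinate is a fixed function of the projection of $\bv_i$. As in Section~\ref{sec:boolean}, averaging over $s$ replaces this function by its odd part $f$. Therefore
\[
\E[w(x)]=M+B\,\Score_f(T,\nu)\;.
\]
Argument $k+1$ has only the vector $\bv_0$, so the rounded $z$ is independent of the other outputs. Let $\zeta=\Pr[z=0]$. Averaging over $\tau$ gives $\Pr[\tau z=1]=(1-\zeta)/2$. Averaging over $t$ makes $H$ uniform and independent of $x$, $z$ and $\tau$. Since $w\ge2$, the acceptance probability is at most
\[
\frac\zeta{2M}+\frac{1-\zeta}2\cdot\frac{\E[w(x)]}{2M}\;\le\;\frac{\E[w(x)]}{4M}\;=\;\frac14+\frac B{4M}\Score_f(T,\nu)\;.
\]
The function $f$ is the same for all constraints, so Theorem~\ref{thm:fail} completes the proof.
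\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We have exhibited MAX CSPs with explicit thresholds that no finite number of Gaussians attains. For the Boolean examples, the number needed for error $\eps$ is between $\eps^{-1+1/(n-1)}$ and $\eps^{-1}$, up to constant factors.

The main open question is the smallest arity at which this can happen. Austrin's positivity conjecture \cite{Austrin10} predicts that it cannot happen for the Boolean objective functions of arity two that he considers. We made no attempt to reduce our arity of $83$. We also do not know whether it happens for a Boolean $0/1$ predicate, or for a familiar problem such as MAX SAT.

Two further questions concern all CSPs. Are $O(1/\eps)$ Gaussians always enough? If so, the exponent in Theorem~\ref{thm:main} approaches the best possible as $n$ grows. And is there a CSP for which finitely many Gaussians are insufficient even after an arbitrary Krivine-type preprocessing of the vectors?

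\end{document}
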